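\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{thrm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
\Large Robust Likelihoods for Marginally Interpretable Models
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Generalized estimating equations recover marginal regression coefficients whatever the dependence among the responses, but they provide no model for the data. Marginally interpretable mixed models provide one, and it is natural to hope that their likelihood inherits this robustness. We determine exactly when it does. Consider any model in which the covariance of two responses depends on the mean vector only through their own two means, as it does in every such mixed model. We prove that three or more dependent responses have a robust likelihood only if they are Gaussian, or Poisson with one shared gamma frailty (which may itself be observed). For binary data there is no such model. The same two families are the only ones left if one asks merely for protection against a wrong random intercept distribution at two cluster sizes. For binary data, estimating that distribution within a regular parametric family does not restore consistency, under any link. Finally, we show that a mixed model for binary data can be made robust by reweighting the random effects distribution as well as shifting it.
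\end{abstract}

\section{Introduction}

A marginal regression model relates each response in a cluster $Y=(Y_1,\dots,Y_n)^T$ to covariates through $\mu_j=\E(Y_j)=h(x_j^T\beta)$, where $h$ is an inverse link function. It is usually fit by the \emph{generalized estimating equations} (GEE) of Liang and Zeger (1986), which set the sum over clusters of
\[
D^TV^{-1}(Y-\mu),\qquad D=\partial\mu/\partial\beta^T,
\]
equal to zero. The estimator is consistent even when the working covariance $V$ is wrong. However, there is no distribution with which to check the fit, form a posterior, or predict for an individual.

The marginalized models of Heagerty (1999) and Heagerty and Zeger (2000), developed by Gory, Craigmile and MacEachern (2016) as \emph{marginally interpretable} generalized linear mixed models (GLMMs), supply such a distribution. Given random effects $U\sim F$, the responses are independent and
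\begin{equation}\label{glmm}
\E(Y_j\mid U)=h(\Delta_j+d_j^TU),\qquad\text{where}\quad\int h(\Delta_j+d_j^Tu)\,dF(u)=\mu_j .
\end{equation}
Gory et al.\ argue that fixed effects ought to be insensitive to $F$, and recommend (\ref{glmm}) partly on this ground. The meaning of $\beta$ is indeed free of $F$. Whether its \emph{estimate} is free of $F$ is a different question, and it decides whether one likelihood can replace both GEE and the conventional GLMM.

This question has mostly been studied one model at a time. Heagerty and Kurland (2001) computed asymptotic biases and found marginally specified logistic models less sensitive than conditional ones. Lee and Nelder (2004) disputed the advantage of marginal models. McCulloch and Neuhaus (2011) and Ogden (2014) examined how much the shape of $F$ matters, and Battey and Reid (2024) gave conditions for consistency that can be checked in a given model. These results leave open whether a better link, a better $F$, or a different construction such as a copula would remove the bias.

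Two strands of theory come closer. Gourieroux, Monfort and Trognon (1984) showed that a likelihood is robust exactly when it is a natural exponential family. Zhao, Prentice and Self (1992) and Fitzmaurice and Laird (1993) used such families for marginal regression, at the price that the joint law of two responses changes with the covariates of a third. Bar-Lev et al.\ (1994) classified the natural exponential families in which each \emph{variance} depends only on its own mean. That condition always holds for binary data, so it says nothing about the most important case.

In this article we show that the price paid by Fitzmaurice and Laird cannot be avoided, and we list all the exceptions. The positive cases are familiar: the linear mixed model, and the Poisson--gamma model of Hausman, Hall and Griliches (1984). What is new, to our knowledge, is that there are essentially no others.

Section~\ref{sec:model} defines robustness. Section~\ref{sec:form} gives the classification, first for arbitrary dependence and then for misspecification of $F$ alone. Section~\ref{sec:tilt} constructs a robust mixed model for binary data and describes its computation. Section~\ref{sec:apps} applies the results to the two models analyzed by Gory et al., and Section~\ref{sec:disc} discusses their limits. All proofs are in the Supplementary Material that follows the discussion.

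\section{Robust Marginally Interpretable Models}\label{sec:model}

Let $M_j$ be the interior of the convex hull of the support of $Y_j$, and let $\mathcal M=M_1\times\dots\times M_n$. By a \emph{marginally interpretable model} we mean a family $\{P_\mu:\mu\in\mathcal M\}$ in which $P_\mu$ has mean $\mu$ and a finite, nonsingular covariance matrix $V(\mu)$. We assume that the $P_\mu$ have positive densities $p(y;\mu)$ with respect to one measure, continuously differentiable in $\mu$. The vectors $d_j$ and any dispersion parameters $\alpha$ are held fixed. A regression model is obtained by substituting $\mu(\beta)$ for $\mu$.

We call the model \emph{local} if $V_{ij}(\mu)$ depends only on $(\mu_i,\mu_j)$ for all $i$ and $j$, including $i=j$. Every model of the form (\ref{glmm}) is local, whether its random effects are nested, crossed, serial or spatial, because $\Delta_j$ is determined by $\mu_j$. So are models with a fixed copula and the bridge models of Wang and Louis (2003). More generally, locality holds whenever the joint law of two observations is unaffected by the means of the others.

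Write $s(y;\mu)=\nabla_\mu\log p(y;\mu)$ for the score. We call the model \emph{robust} if $\E_Q\,s(Y;\mu)=0$ for every $\mu$ and every $Q$ that has mean $\mu$ and a bounded density with respect to $P_\mu$. This says that the likelihood equations for $\beta$ are unbiased, for every design, whenever the marginal mean is right. The following is essentially the theorem of Gourieroux et al.\ (1984).

\begin{prop}\label{linear}
A marginally interpretable model is robust if and only if, for each $\mu$, $s(y;\mu)=V(\mu)^{-1}(y-\mu)$ almost everywhere. In that case it is a natural exponential family in $y$.
\end{prop}

Robustness is also a statement about efficiency. If differentiation under the integral is permitted and the Fisher information $I(\mu)$ is finite, then
\[
I(\mu)-V(\mu)^{-1}=\Var\{s(Y;\mu)-V(\mu)^{-1}(Y-\mu)\}.
\]
Thus the robust models are exactly those in which the best GEE loses no information.

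Estimating $\alpha$ does not rescue a model that is not robust. Take two groups of clusters with separate mean vectors and a common $\alpha$. Let the first follow $P_\mu$ and the second $(1-\varepsilon)P_\mu+\varepsilon Q$, where $Q$ has mean $\mu$. Under the usual smoothness and identifiability conditions (White, 1982), the limit of the maximum likelihood estimator solves the expected likelihood equations and is differentiable in $\varepsilon$. Differentiating the equations for the two means and subtracting cancels the term in $\alpha$. The estimated group difference therefore tends to $\varepsilon I(\mu)^{-1}\E_Qs+o(\varepsilon)$, although the true difference is zero.

\section{The Form of a Robust Model}\label{sec:form}

Table~\ref{tab} summarizes what the results of this section imply for common mixed models with nondegenerate random effects.

\begin{table}[t]
\caption{\label{tab}Robustness of marginally interpretable GLMMs when clusters of two different sizes, both at least three, may occur}
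\begin{center}
\begin{tabular}{l|l|l|c}
Response & Link & Random effects & Robust?\\ \hline
Gaussian & identity & normal, any design & yes\\
Poisson & log & one log-gamma intercept & yes\\ \hline
Gaussian or Poisson & \multicolumn{2}{l|}{any other random intercept model} & no\\
binary or binomial & any & any intercept & no\\
gamma, negative binomial & any & any intercept & no
\end{tabular}
\end{center}
\end{table}

\subsection{Arbitrary Dependence}

Our main result assumes no latent variables, no link and no exchangeability.

\begin{thrm}\label{main}
A local marginally interpretable model is robust if and only if the responses split into independent blocks, each governed by its own means and each of one of the following types.
\begin{enumerate}
\item[(a)] The block has one or two responses and is a natural exponential family.
\item[(b)] The block is Gaussian, with a covariance matrix free of $\mu$.
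\item[(c)] After shifts and reflections of the responses, there is a gamma variable $W$ with mean $1$ and fixed variance $q>0$, given which the $Y_j/e_j$ are independent Poisson variables with means $\mu_jW/e_j$, for constants $e_j>0$. For at most one $j$ we may instead have $Y_j=\mu_jW$.
\end{enumerate}
\end{thrm}

The dependent pairs in (a) are among the families listed by Bar-Lev et al.\ (1994). A binary pair with a constant odds ratio is an example. Type (c) has $\Cov(Y_i,Y_j)=q\mu_i\mu_j$ for every pair in the block, so it leaves no room for nested, crossed or decaying dependence. Types (b) and (c) are unbounded, which gives the following.

\begin{corol}\label{bounded}
In a local robust model for bounded responses, no response is correlated with more than one other. In particular, a marginally interpretable GLMM in which one binary response is correlated with two others is never robust, whatever its link and random effects distribution.
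\end{corol}

The heart of Theorem~\ref{main} is a statement about covariance functions alone. McCullagh and Nelder (1989, Section 9.3) observed that an estimating function for dependent data need not be the gradient of any \emph{quasi-likelihood}. The next result says when it is.

\begin{prop}\label{quasi}
Let $V(\mu)$ be real analytic, positive definite and local on a product of open intervals, with $V_{jj}\to0$ at each finite endpoint of the $j$th interval. Suppose $V(\mu)^{-1}(y-\mu)$ is a gradient in $\mu$ for every $y$. Join $i$ and $j$ when $V_{ij}\not\equiv0$. On each connected component with at least three members, either $V$ is constant, or shifts and reflections take all the intervals to $(0,\infty)$ and give
\begin{equation}\label{nm}
V(\mu)=q\,\mu\mu^T+\mathrm{diag}(e_j\mu_j),\qquad q>0,\quad e_j\ge0 .
\end{equation}
\end{prop}

For longitudinal data one might settle for less than locality. Call a model \emph{non-anticipating} if, for each $t$, the law of $(Y_1,\dots,Y_t)$ depends only on $(\mu_1,\dots,\mu_t)$. The Markov chain model of Azzalini (1994) is non-anticipating and robust, though not local. It is close to being the only such model.

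\begin{prop}\label{markov}
A non-anticipating model for binary responses is robust if and only if each $Y_t$ depends on the past through at most one fixed earlier response, with an odds ratio free of $\mu$.
\end{prop}

\subsection{A Misspecified Random Intercept}

Robustness against all dependence may seem too much to ask. We now suppose that the conditional model is correct and only the random intercept distribution is in doubt. We also allow only cluster-level covariates, so that all responses in a cluster have the same scalar mean $\mu$.

Let $\{K_m:m\in M\}$ be a nondegenerate one-dimensional natural exponential family, indexed by its mean over its open mean interval $M$. For $\mu$ in an open interval $J\subset M$, let $G_\mu$ be a distribution on $M$. A cluster of size $n$ is generated by drawing $m$ from $G_\mu$ and then $n$ independent responses from $K_m$. We assume that the responses have marginal mean $\mu$ and that their density is continuously differentiable in $\mu$. This covers every link and every $F$ in (\ref{glmm}). It also covers the beta-binomial model and adjustments that alter the shape of $F$.

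Say that the score is \emph{unbiased at size $n$} if, for each $\mu\in J$, it has mean zero whenever $m$ is drawn instead from a distribution with mean $\mu$ on at most two points.

\begin{thrm}\label{intercept}
Let $3\le n_1<n_2$. The score is unbiased at both sizes $n_1$ and $n_2$ if and only if, after an affine change of the response, one of the following holds for all $\mu\in J$:
\begin{enumerate}
\item[(i)] $G_\mu$ is a point mass;
\item[(ii)] $K_m=\mathrm N(m,\sigma^2)$ and $G_\mu=\mathrm N(\mu,\tau^2)$, with $\tau^2$ free of $\mu$;
\item[(iii)] $K_m$ is Poisson and $G_\mu$ is gamma, with shape free of $\mu$.
\end{enumerate}
\end{thrm}

\begin{corol}\label{links}
Suppose $G_\mu$ is the law of $h(\Delta_\mu+U)$, where $h:\R\to M$ is a continuous bijection and $U$ is nondegenerate. Up to affine changes of the response and the linear predictor, the score is unbiased at two such sizes only for the Gaussian model with identity link and normal $U$, and the Poisson model with log link and log-gamma $U$.
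\end{corol}

One size is not enough. Let the responses be gamma with shape $\nu$, and let $m/\mu$ be proportional to a $\mathrm{Beta}(k,n\nu-k)$ variable. The total of $n$ responses is then gamma with shape $k$, so the score at that one size is linear.

\subsection{Estimating the Random Effects Distribution}

The setting most favorable to maximum likelihood is one in which the true $F$ is the same for all clusters and is estimated within a flexible family. For binary responses even this is not enough.

Let $h:\R\to(0,1)$ be a bijection with a bounded, continuous, positive derivative. Let $\{F_\alpha:\alpha\in\mathcal A\}$ be a working family of random intercept distributions, with $\mathcal A\subset\R^r$ compact. A \emph{layout} is a finite set of groups of independent clusters. Each group has a cluster size, a marginal mean and a positive limiting share of the sample. The fitted model has a free mean for each group and a common $\alpha$.

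We call the family \emph{regular} at an interior point $\alpha_0$ if three conditions hold. First, $F_{\alpha_0}$ is nondegenerate. Second, the working probabilities of the outcomes are continuous in $(\mu,\alpha)$ and twice continuously differentiable near each $(\mu,\alpha_0)$. Third, some layout identifies $\alpha_0$ with nonsingular Fisher information. Normal random intercepts with a logit, probit or complementary log-log link are regular at every positive variance interior to $\mathcal A$.

\begin{thrm}\label{estimated}
Suppose the working family is regular at $\alpha_0$. There are a layout and a point $u$ such that the following holds for all small $\varepsilon>0$. If every group follows the binary model (\ref{glmm}) with link $h$ and random intercept distribution $(1-\varepsilon)F_{\alpha_0}+\varepsilon\delta_u$, then the maximum likelihood estimator of the group means converges almost surely to a wrong value.
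\end{thrm}

Here the link, the conditional model and the marginal mean are all correct, and the random effects are independent of the covariates. The ordinary group averages are consistent.

\section{Construction and Computation of a Robust Mixed Model}\label{sec:tilt}

Corollary~\ref{bounded} says that a robust model for binary data must give up locality. It need not give up random effects. Let $h$ be the inverse logit, and take any \emph{reference} GLMM with linear predictors $\eta_j(u)=\xi_j+d_j^Tu$ and $U\sim F$. Write $\rho(y)$ for its marginal probabilities. For $a\in\R^n$, define a new mixed model by
\begin{equation}\label{tilt}
\E(Y_j\mid U=u)=h\{\eta_j(u)+a_j\},\qquad
dF_a(u)=\frac1{Z(a)}\prod_{j=1}^n\frac{1+e^{\eta_j(u)+a_j}}{1+e^{\eta_j(u)}}\,dF(u),
\end{equation}
where $U\sim F_a$ and $Z(a)$ is the normalizing constant. The adjustment $a$ shifts the linear predictor, as in (\ref{glmm}), but it also reweights $F$.

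\begin{prop}\label{adjust}
For every $\mu\in(0,1)^n$ there is exactly one $a$ for which (\ref{tilt}) has mean $\mu$, namely the minimizer of the strictly convex function $\log Z(a)-a^T\mu$. The resulting model has probabilities $e^{a^Ty}\rho(y)/Z(a)$ and is robust. The law of $U$ given $Y$ is the same as in the reference model.
\end{prop}

The identity behind this result is a form of the Dutch identity of Holland (1990); see also McCullagh (1994). The gradient and Hessian of $\log Z$ are the mean and covariance of $Y$. Hence $a$ can be found by a damped Newton method, using integrals of the same dimension as $U$.

Let the reference model depend on the covariates $X$ and a parameter $\alpha$, and set $\mu_j=h(x_j^T\beta)$. The natural reference is (\ref{glmm}) itself, with its own coefficient vector $\gamma$ included in $\alpha$. Then $\gamma=\beta$ gives $a=0$, so the new model contains that of Gory et al.

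Suppose we observe $N$ independent, identically distributed clusters of bounded size. Assume that $X$, $\beta$ and $\alpha$ range over compact subsets of Euclidean spaces and that $\E\sum_jx_jx_j^T$ is nonsingular. Assume also that $\rho$ is continuous in $(X,\alpha)$ and Lipschitz in $\alpha$, uniformly in $X$.

\begin{thrm}\label{fit}
Suppose that $\E(Y_j\mid X)=h(x_j^T\beta_0)$ for an interior point $\beta_0$, with arbitrary dependence within clusters.
\begin{enumerate}
\item[(a)] The maximum likelihood estimator $\widehat\beta$ in (\ref{tilt}) is strongly consistent. The posterior of $\beta$ concentrates at $\beta_0$ under any product prior that charges every neighborhood of $\beta_0$.
\item[(b)] Suppose all maximizers $\alpha$ of the expected log-likelihood at $\beta_0$ give the same model covariance $V_*(X)$. Then $\sqrt N(\widehat\beta-\beta_0)$ converges in law to $\mathrm N(0,H^{-1}\Omega H^{-1})$, where
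\[
H=\E(D^TV_*^{-1}D),\qquad \Omega=\E\{D^TV_*^{-1}\Var(Y\mid X)V_*^{-1}D\}.
\]
\item[(c)] If the model contains the true law, then (b) applies and the limiting covariance is $H^{-1}$, the semiparametric efficiency bound under the mean restriction (Chamberlain, 1987).
\end{enumerate}
\end{thrm}

The large-sample argument follows Gourieroux et al.\ (1984) and Zhao et al.\ (1992). The point here is that it can be carried out within a mixed model. One likelihood then gives individual-level predictions, has the consistency of GEE, and matches the best GEE when the marginally interpretable GLMM is correct.

\section{Applications}\label{sec:apps}

\subsection{Rat Teratology}

Gory et al.\ model the survival of rat pups with a logistic-normal litter effect. Treatment is constant within a litter and the litters differ in size, which is the setting of Theorem~\ref{intercept}. At any fixed positive variance, the likelihood equation for a group mean is biased for some mean, some litter size and some two-point litter effect. Changing to a probit link, a bridge distribution or a beta-binomial model does not help.

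Under (\ref{tilt}), a litter of size $n$ with $S$ survivors contributes $n(S-n\mu)/\Var(S)$ to the score for its group mean. The fitted mean is therefore a precision-weighted average of the litter proportions.

\subsection{Epileptic Seizures}

Their model for seizure counts has a log link and independent random effects for subject and for visit within subject. Whatever distributions with finite second moments are used for the two multiplicative effects,
\[
\Cov(Y_i,Y_j)=q_1\mu_i\mu_j,\qquad \Var(Y_j)=\mu_j+q_2\mu_j^2,
\]
where $q_2>q_1>0$ if both effects are present. There are four visits, and Proposition~\ref{quasi} requires $q_1=q_2$. So no likelihood with this covariance is robust, and the corresponding GEE has no quasi-likelihood. The only robust version of the model with a subject effect drops the visit effect and uses a gamma frailty.

\section{Conclusion and Discussion}\label{sec:disc}

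One would like a model for dependent responses to have marginal parameters, to be local, and to have a robust likelihood. Apart from isolated pairs, only the Gaussian and Poisson--gamma families have all three properties. For binary data one must choose between locality, as in (\ref{glmm}), and robustness, as in (\ref{tilt}).

These results have limits. They show that a bias exists for some design and some true distribution, but do not say that it is large; published calculations often find it small. Theorem~\ref{estimated} is proved only for binary responses. For other responses, our treatment of estimated dispersion parameters lets the true distribution differ between groups. Because (\ref{tilt}) is not local, its guarantees, like those of GEE, do not extend to data that are merely missing at random, and its intervals need the sandwich covariance when the model is wrong. Vector-valued responses remain to be classified.

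\appendix
\section*{Supplementary Material}

\subsection*{S.1\quad Linear Scores}

\begin{lemma}\label{nef}
Let $p(y;\mu)$ be positive densities, continuously differentiable in $\mu$ on an open box in $\R^k$. Let $T$ be a $k$-dimensional statistic with mean $\mu$ that is not concentrated on a hyperplane. If, for each $\mu$, the score is almost everywhere an affine function of $T$, then
\[
p(y;\mu)=\exp[\theta(\mu)^TT-\kappa\{\theta(\mu)\}]\,p(y;\mu_0),
\]
where $\kappa$ is the cumulant generating function of $T$ at $\mu_0$. The map $\theta$ is analytic, with open range and Jacobian $\Var(T)^{-1}$, and the score is $\Var(T)^{-1}(T-\mu)$.
\end{lemma}

\begin{proof}
Remove one null set so that the score is affine in $T$ for a countable dense set of $\mu$. Choose $k+1$ remaining points with affinely independent values of $T$. The scores at these points determine the affine coefficients and are continuous in $\mu$. Hence the score is affine in $T$ for every $\mu$, off the same null set. Integrating from $\mu_0$ gives the display, with $\theta$ continuous. Since the mean is $\mu$, the map $\theta$ is injective, and its range is open by invariance of domain. There $\kappa$ is analytic, its Hessian is $\Var(T)$, and $\nabla\kappa\{\theta(\mu)\}=\mu$. The remaining claims follow.
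\end{proof}

In this situation the covariance function determines $\theta$ up to a constant, and hence determines the cumulant generating function of $T$ near zero under each $P_\mu$. We use this standard fact, that a natural exponential family is determined by its covariance function, several times.

\begin{proof}[Proof of Proposition~\ref{linear}]
Suppose the model is robust, and fix $\mu$. If $f$ is bounded with $\E f=0$ and $\E(fY)=0$, then $(1+\varepsilon f)\,dP_\mu$ is a distribution with mean $\mu$ for small $\varepsilon$. Hence $\E(fs)=0$. A linear functional that vanishes on the common kernel of finitely many others is a linear combination of them. So each coordinate of $s$ is almost everywhere affine in $y$, and Lemma~\ref{nef} applies. The converse is immediate.
\end{proof}

\subsection*{S.2\quad Arbitrary Dependence}

\begin{proof}[Proof of Proposition~\ref{quasi}]
Write $\partial_k=\partial/\partial\mu_k$. The gradient condition says that $\partial_k(V^{-1})_{ij}$ is symmetric in $i$ and $k$. So $V^{-1}$ is the Jacobian of a map $\theta$, which provides local coordinates. The operators
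\[
\mathcal D_k=\partial/\partial\theta_k=\sum_lV_{kl}\,\partial_l
\]
commute, and $\mathcal D_j\mu_i=V_{ij}$. Therefore $\kappa_{ijk}=\mathcal D_kV_{ij}$ and $\kappa_{ijkl}=\mathcal D_l\mathcal D_kV_{ij}$ are symmetric in all their indices. Put $v_j=V_{jj}$, a function of $\mu_j$ alone, so that $\kappa_{jjk}=V_{jk}v_j'$. All functions below are analytic on a connected set. If a product of them vanishes identically, so does one of the factors.

\medskip\noindent\emph{Step 1: two responses.}
Let $A=V_{12}\not\equiv0$, and use subscripts on $A$ for partial derivatives. Computing $\kappa_{112}$ and $\kappa_{122}$ in two ways gives
\begin{equation}\label{pair}
v_1A_1+AA_2=Av_1',\qquad v_2A_2+AA_1=Av_2' .
\end{equation}
Next, $\kappa_{1122}=\mathcal D_2(Av_1')=Av_1'v_2'+A^2v_1''$, and the same holds with $1$ and $2$ exchanged. Thus $v_1''(\mu_1)=v_2''(\mu_2)$, and both equal a constant $2q$. This constant is shared by the whole component. (This much is in Bar-Lev et al., 1994.)

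Differentiate the first equation of (\ref{pair}) in $\mu_1$ and the second in $\mu_2$. This gives
\begin{equation}\label{R1}
v_1A_{11}=v_2A_{22}=R,\qquad\text{where } R=2qA-AA_{12}-A_1A_2 .
\end{equation}
Differentiate the first equation in $\mu_2$, multiply by $A$, and substitute for $Av_1'$ from (\ref{pair}). The result is $v_1(AA_{12}-A_1A_2)=-A^2A_{22}$. With (\ref{R1}), this yields
\begin{equation}\label{R2}
AA_{12}-A_1A_2=-\frac{A^2R}{v_1v_2},\qquad 2A(A_{12}-q)=-R\Big(1+\frac{A^2}{v_1v_2}\Big).
\end{equation}

\medskip\noindent\emph{Step 2: a third response.}
In a component with at least three members, every edge has a further vertex adjacent to one of its ends. So we may suppose that $B=V_{13}$ and $C=V_{23}$ are not both identically zero. We have $\kappa_{123}=\mathcal D_3A=A_1B+A_2C$. Since $\mathcal D_3B=Bv_3'$ and $\mathcal D_3C=Cv_3'$,
\[
\kappa_{1233}=\mathcal D_3\kappa_{123}=A_{11}B^2+2A_{12}BC+A_{22}C^2+v_3'\kappa_{123}.
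\]
On the other hand, $\kappa_{1233}=\mathcal D_2(Bv_3')=v_3'\kappa_{123}+2qBC$. Hence
\[
A_{11}B^2+2(A_{12}-q)BC+A_{22}C^2=0 .
\]
Multiply by $Av_1v_2$ and use (\ref{R1}) and (\ref{R2}). The left side factors, and we obtain
\begin{equation}\label{factor}
R\,(v_2B-AC)\,(AB-v_1C)=0 .
\end{equation}

We claim that $R\equiv0$. Suppose the second factor vanishes identically. Then $C\not\equiv0$, for otherwise $B\equiv0$ too. Fixing a suitable $\mu_3$, we have
\[
A(\mu_1,\mu_2)=B(\mu_1,\mu_3)\,v_2(\mu_2)/C(\mu_2,\mu_3)
\]
on an open set. This is a function of $\mu_1$ times a function of $\mu_2$. So $AA_{12}=A_1A_2$ there, and (\ref{R2}) gives $R\equiv0$. The third factor is handled symmetrically, which proves the claim.

Now (\ref{R1}) and (\ref{R2}) give $A_{11}=A_{22}=0$, $A_{12}=q$ and $AA_{12}=A_1A_2$. Therefore $A=b(\mu_1)c(\mu_2)$ for nonzero affine functions $b$ and $c$ with $b'c'=q$. The first equation of (\ref{pair}) becomes $(v_1/b)'=c'$, so for some constant $e$,
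\begin{equation}\label{v1}
v_1(\mu_1)=b(\mu_1)\,(c'\mu_1+e).
\end{equation}

\medskip\noindent\emph{Step 3: the range of the means.}
Positive definiteness gives $b^2c^2<v_1v_2$. Fixing $\mu_2$ with $c(\mu_2)\ne0$ shows that $b^2/v_1$ is bounded on the first interval.

If that interval is $\R$, neither factor in (\ref{v1}) has a zero. Both are then constant, so $v_1$ and $A$ are constant and $q=0$.

Otherwise $v_1$ tends to zero at each finite endpoint, and $b$ must vanish there. Since $b$ is affine and nonzero, there is exactly one finite endpoint. A shift and a reflection make the interval $(0,\infty)$ and $b$ proportional to $\mu_1$. Boundedness of $b^2/v_1$ at infinity forces $q>0$. Then $v_1=q\mu_1^2+e_1\mu_1$, with $e_1\ge0$ by positivity.

Because $q$ is shared, the same case occurs at every vertex of the component. In the first case $V$ is constant. In the second, $V_{ij}=q\mu_i\mu_j$ on every edge. If $12$ and $23$ were edges while $V_{13}\equiv0$, we would have both $\kappa_{123}=\mathcal D_2V_{13}=0$ and $\kappa_{123}=A_2C=q^2\mu_1\mu_2\mu_3\ne0$. So every pair in the component is an edge, and (\ref{nm}) holds.
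\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let the model be local and robust. By Proposition~\ref{linear} and Lemma~\ref{nef}, $V$ is analytic and $V^{-1}(y-\mu)$ is a gradient.

We check the endpoint condition. Suppose, after a shift and a reflection, that $M_1$ has lower endpoint $0$. Tilt some $P_\mu$ by $e^{-ty_1}$, $t\ge0$. Since $Y_1\ge0$, the new natural parameter is interior to the domain of $\kappa$. The new mean lies in $\mathcal M$ and $\nabla\kappa$ is injective, so the tilted law belongs to the model. For $\delta>0$, the contribution of $\{Y_1>\delta\}$ to its second moment is at most
\[
e^{-t\delta/2}\,\E(Y_1^2)/P_\mu(Y_1<\delta/2),
\]
which tends to zero. So the mean and variance of $Y_1$ tend to zero as $t\to\infty$. The mean varies continuously with $t$, and hence $V_{11}\to0$ at the endpoint.

Proposition~\ref{quasi} now applies. The matrix $V$ is block diagonal over the components, and each block depends on its own means. So $\kappa$ is additive over components, which are therefore independent natural exponential families. Components with at most two members are of type (a), and those with constant $V$ are of type (b).

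In (\ref{nm}), positive definiteness allows at most one $e_j$ to vanish. The law in (c) has cumulant generating function
\[
-q^{-1}\log\Big\{1-q\sum_j\mu_j\,(e^{e_jt_j}-1)/e_j\Big\},
\]
where a summand is read as $\mu_jt_j$ if $e_j=0$. Exponential tilting preserves this form and changes only $\mu$. So these laws form a natural exponential family, and its covariance is (\ref{nm}). Uniqueness identifies the component as type (c).

Conversely, a product of blocks of types (a)--(c) is a natural exponential family, and so is robust. Corollary~\ref{bounded} follows because a response correlated with two others lies in a block with at least three members.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{markov}]
A robust binary model consists of all exponential tilts of a positive law $\rho$ on $\{0,1\}^n$. Put $Z=(Y_1,\dots,Y_{n-1})$ and $\pi(z)=\rho(Y_n=1\mid Z=z)$. Tilting by $e^{ty_n}$ multiplies the law of $Z$ by a constant times $1+\omega\pi(z)$, where $\omega=e^t-1$. Some tilt of $\rho$ in $z$ alone gives $Z$ the same mean, and hence, by non-anticipation, the same law. Thus $\log\{1+\omega\pi(z)\}$ is affine in $z$ for every $\omega>-1$.

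On each two-dimensional face of the cube we therefore have
\[
(1+\omega\pi_{00})(1+\omega\pi_{11})=(1+\omega\pi_{01})(1+\omega\pi_{10})
\]
for all such $\omega$. So $\pi_{00}$ equals $\pi_{01}$ or $\pi_{10}$. Of any two coefficients of the affine function $\log(1+\pi)$, one is then zero. Hence $\pi$ depends on at most one coordinate. Tilting only adds a constant to $\mathrm{logit}\,\pi$, so the odds ratio is free of $\mu$. The laws of $Z$ again form a robust, non-anticipating model, and induction completes this direction.

Conversely, the log-probability of such a model is an affine function of $y$ plus pairwise terms free of $\mu$. Its score is therefore affine in $y$, and Lemma~\ref{nef} applies.
\end{proof}

\subsection*{S.3\quad A Misspecified Random Intercept}

\begin{proof}[Proof of Theorem~\ref{intercept}]
In each of (i)--(iii) the score is proportional to $\bar Y-\mu$, so it is unbiased. We prove necessity.

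\medskip\noindent\emph{Step 1: the score is linear.}
Fix $n\in\{n_1,n_2\}$ and $\mu$. The score $s$ is a function of $S=\sum_jY_j$. Let $\varphi(m)$ be its mean under $K_m^{\otimes n}$. Unbiasedness gives $\varphi(\mu)=0$ and
\[
\varphi(m_1)/(m_1-\mu)=\varphi(m_2)/(m_2-\mu)\qquad\text{whenever } m_1<\mu<m_2 .
\]
So $\varphi(m)$ is proportional to $m-\mu$. By completeness of $S$, the score is proportional to $\bar Y-\mu$. Lemma~\ref{nef} shows that the size-$n$ model is an exponential family in $S$, with natural parameter $\theta_n$ ranging over an open interval.

In particular $S$ has all moments. Under $K_m^{\otimes n}$, Jensen's inequality gives $n|m|\le\|S\|_k$ and $\|Y_1-m\|_k\le\|S-nm\|_k$. Integrating over $m$ shows that the $Y_j$ have all moments too.

\medskip\noindent\emph{Step 2: comparing the two sizes.}
The joint cumulants $\kappa_\pi(\mu)$ of the responses are exchangeable and do not depend on the cluster size. Write $v=\kappa_{11}$, $c=\kappa_{12}$ and $w=v-c$. Then $c=\Var(m)\ge0$ and $w=\E\Var(Y_1\mid m)>0$.

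The derivative of a cumulant in $\theta_n$ is its joint cumulant with $S$. In particular, $d\mu/d\theta_n=v+(n-1)c$. So if $\pi$ involves only the first $k\le3$ responses,
\[
\{v+(n-1)c\}\,\kappa_\pi'=\sum_{j\le k}\kappa_{\pi j}+(n-k)\,\kappa_{\pi,k+1}.
\]
Both sides are affine in $n$ and agree at two values of $n$. Hence
\begin{equation}\label{rules}
\kappa_{\pi,k+1}=c\,\kappa_\pi',\qquad \sum_{j\le k}\kappa_{\pi j}=\{v+(k-1)c\}\,\kappa_\pi' .
\end{equation}
The first rule gives $\kappa_{112}=cv'$, $\kappa_{123}=cc'$ and $\kappa_{1123}=c(cv')'$. The second, with $\pi=12$ and $\pi=123$, then gives
\[
2cv'=(v+c)c',\qquad 3c(cv')'=(v+2c)(cc')' .
\]
In terms of $w$, these equations read $2cw'=wc'$ and $3c(cw')'=w(cc')'$. The first says that $c=qw^2$ for a constant $q\ge0$. The second then reduces to $q^2w^4w''=0$. If $q=0$, we have (i). Otherwise $w=w_0+w_1\mu$ is affine.

\medskip\noindent\emph{Step 3: identifying the model.}
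The statistic $(Y_1-Y_2)^2/2-w_0-w_1\bar Y$ has mean zero for all $\mu\in J$. By completeness, its conditional mean given $S$ is zero. The law of $Y$ given $S$ is the same under $K_m^{\otimes n}$ as under the mixture. Hence $K_m$ has variance $w_0+w_1m$ for every $m$. It is therefore normal if $w_1=0$, and an affine image of the Poisson family if $w_1\ne0$.

In the normal case $S$ has constant variance, so it is normal, and deconvolution gives (ii). In the Poisson case, standardize so that $w=\mu$ and $c=q\mu^2$, with a new constant $q>0$. Then $S$ has mean $n\mu$ and variance $n\mu+q(n\mu)^2$, so it is negative binomial with shape $1/q$. The generating function of a Poisson mixture determines the Laplace transform of its mixing law, which gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{links}]
Case (i) is excluded. In case (ii) put $f=h$ and $t(\mu)=\mu$; in case (iii) put $f=\log h$ and $t(\mu)=\log\mu$. Then $f$ is a homeomorphism of $\R$. Moreover, $f(\Delta_\mu+U)-t(\mu)$ has a law free of $\mu$, with a continuous, strictly increasing distribution function.

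Let $\delta=\Delta_\mu-\Delta_{\mu_0}$. The increasing map $z\mapsto f\{f^{-1}(z)+\delta\}$ carries one translate of this law to another, so it is a translation. Thus $f(x+\delta)-f(x)=t(\mu)-t(\mu_0)$ for all $x$. As $\mu$ varies, $\delta$ covers an interval, so the continuous function $f$ is affine. The law of $U$ follows from (ii) or (iii).
\end{proof}

\subsection*{S.4\quad Estimating the Random Effects Distribution}

\begin{proof}[Proof of Theorem~\ref{estimated}]
Write $F_0=F_{\alpha_0}$, and let $\Delta_\mu$ solve $\int h(\Delta_\mu+u)\,dF_0(u)=\mu$. For a group with mean $\mu$ and size $n$, let $s$ be the score for $\mu$ at $\alpha_0$, and let $I=\E s^2$. Let $\varphi(m)$ be the mean of $s$ for independent $\mathrm{Bernoulli}(m)$ responses. Define
\[
R_{\mu,n}(m)=\varphi(m)-I\,(m-\mu),\qquad L_{\mu,n}(u)=R_{\mu,n}\{h(\Delta_\mu+u)\}.
\]
The function $R_{\mu,n}$ is a polynomial of degree at most $n$, and $\int L_{\mu,n}\,dF_0=0$.

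\medskip\noindent\emph{Step 1: the effect of contamination.}
Replace $F_0$ by $(1-\varepsilon)F_0+\varepsilon\delta_u$, and adjust $\Delta$ to keep the mean at $\mu$. By the implicit function theorem, the adjusted $\Delta$ and the outcome probabilities are differentiable in $\varepsilon$. Put $m_u=h(\Delta_\mu+u)$. The uncontaminated component is the working model at a mean whose derivative at $\varepsilon=0$ is $-(m_u-\mu)$. So the derivative of $\E s$ at $\varepsilon=0$ is $\varphi(m_u)-I(m_u-\mu)=L_{\mu,n}(u)$.

\medskip\noindent\emph{Step 2: the functions $L_{\mu,n}$ span an infinite-dimensional space.}
For every $\delta>0$ there are $\mu<\delta$ and $n\in\{3,4\}$ with $R_{\mu,n}\not\equiv0$. Otherwise the score would be unbiased at sizes $3$ and $4$ on $J=(0,\delta)$, and Theorem~\ref{intercept} would make $F_0$ degenerate. A nonzero $R_{\mu,n}$ is nonconstant, since $\int L_{\mu,n}\,dF_0=0$.

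Choose such polynomials along a sequence $\mu_k\to0$, so that $\Delta_{\mu_k}\to-\infty$. Subtract their values at zero and scale them to have supremum norm one on $[0,1]$. Call the results $\widetilde R_k$. Their degrees are at most four, so $|\widetilde R_k(m)|\le Cm$ for one constant $C$. The functions $u\mapsto\widetilde R_k\{h(\Delta_{\mu_k}+u)\}$ thus have supremum norm one and tend to zero pointwise. This is impossible in a finite-dimensional space of functions, and they all lie in the span of the constants and the $L_{\mu,n}$.

\medskip\noindent\emph{Step 3: the layout.}
Choose $r+1$ groups whose functions $L_1,\dots,L_{r+1}$ are linearly independent, and add them to a layout that identifies $\alpha_0$ with nonsingular information. At $\varepsilon=0$ the expected log-likelihood has a unique maximizer and a negative definite Hessian there. Indeed, each group's law determines its mean, and the original layout then determines $\alpha$; the same holds for infinitesimal changes.

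The log-likelihood tends to $-\infty$, uniformly in $\alpha$, as any mean approaches $0$ or $1$. Compactness and the implicit function theorem now show that the maximizer is a continuously differentiable function of the outcome frequencies and group shares near their values at $\varepsilon=0$. So for each $u$ and small $\varepsilon$, the estimator converges almost surely to a limit that is differentiable in $\varepsilon$.

Let $\dot\mu_k(u)$ and $\dot\alpha(u)$ be the derivatives of this limit at zero. Differentiating the likelihood equation for the $k$th mean and using Step 1 gives
\[
L_k(u)=I_k\,\dot\mu_k(u)+\Lambda_k^T\dot\alpha(u),
\]
where $\Lambda_k\in\R^r$ is the cross-information between $\mu_k$ and $\alpha$ and is free of $u$. If every $\dot\mu_k$ vanished identically, then $r+1$ independent functions would lie in the span of the $r$ coordinates of $\dot\alpha$. Hence $\dot\mu_k(u)\ne0$ for some $k$ and $u$, which proves the theorem.
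\end{proof}

We also verify regularity for $U=\sigma Z$ with $Z$ standard normal and the three links named in the text. Smoothness follows by differentiating under the integral. Hold $\mu$ fixed and write $\dot\Delta=\partial\Delta/\partial\sigma$, so that $\E\{h'(\Delta+\sigma Z)(\dot\Delta+Z)\}=0$. Then
\[
\frac{\partial}{\partial\sigma}\E(Y_1Y_2)=2\,\E\big[\{h(\Delta+\sigma Z)-h(\Delta-\sigma\dot\Delta)\}\,h'(\Delta+\sigma Z)\,(\dot\Delta+Z)\big]>0,
\]
because the factor in braces has the sign of $\dot\Delta+Z$. So one group of size at least two identifies $\sigma$ with nonsingular information.

\subsection*{S.5\quad The Robust Mixed Model}

\begin{proof}[Proof of Proposition~\ref{adjust}]
Under (\ref{tilt}), the joint law of $(Y,U)$ is
\[
\frac{e^{a^Ty}}{Z(a)}\prod_j\frac{e^{y_j\eta_j(u)}}{1+e^{\eta_j(u)}}\,dF(u).
\]
This gives both the marginal probabilities and the claim about $U$ given $Y$. It also shows that $\log Z(a)-a^T\mu=\log\sum_y\rho(y)e^{a^T(y-\mu)}$. Since $\rho>0$ and $\mu$ is interior to the cube, this function is strictly convex and tends to infinity with $|a|$. Its gradient vanishes exactly when the mean is $\mu$. The model is a natural exponential family, and so is robust.
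\end{proof}

\begin{proof}[Proof of Theorem~\ref{fit}]
By the implicit function theorem, $a$ is a smooth function of $\mu$ and the positive vector $\rho$. So the log-likelihood $\ell(\beta,\alpha)$ of one cluster, and its first two derivatives in $\beta$, are bounded, continuous and Lipschitz in $\alpha$. The uniform law of large numbers applies to all of them.

(a) The difference $\ell(\beta_0,\alpha)-\ell(\beta,\alpha)$ is affine in $Y$. Its conditional mean given $X$ is therefore the same under the true law as under the model at $(\beta_0,\alpha)$, where it is a Kullback--Leibler divergence. Pinsker's inequality gives, for every $\alpha$,
\[
\E\{\ell(\beta_0,\alpha)-\ell(\beta,\alpha)\}\ge2\,\E\max_j\{h(x_j^T\beta)-h(x_j^T\beta_0)\}^2\ge c\,|\beta-\beta_0|^2,
\]
with $c>0$ free of $\alpha$. Fix $\delta>0$. Almost surely, for large $N$ and all $\alpha$, the sample mean of $\ell(\beta,\alpha)-\ell(\beta_0,\alpha)$ is below $-c\delta^2/2$ when $|\beta-\beta_0|\ge\delta$. It is above $-c\delta^2/4$ on a small fixed ball around $\beta_0$. The first bound gives consistency of $\widehat\beta$. Integrating the two bounds against the prior gives posterior concentration.

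(b) By the uniform law, the distance from $\widehat\alpha$ to the set of maximizers tends to zero. The score for $\beta$ is $\psi(\beta,\alpha)=D^TV^{-1}(Y-\mu)$. The functions $\psi(\beta_0,\alpha)$ have mean zero for every $\alpha$ and form a Lipschitz parametric class, which is Donsker. By van der Vaart (1998, Example 19.7 and Lemma 19.24),
\[
N^{-1/2}\sum\psi(\beta_0,\widehat\alpha)=N^{-1/2}\sum D^TV_*^{-1}(Y-\mu)+o_p(1),
\]
and the right side converges in law to $\mathrm N(0,\Omega)$. The sample mean of $\partial\psi/\partial\beta^T$, evaluated at $\widehat\alpha$ and at points between $\widehat\beta$ and $\beta_0$, converges to $-H$. Expanding the likelihood equation for $\beta$ proves the claim.

(c) If the model contains the true law, every maximizer reproduces it. Then $V_*=\Var(Y\mid X)$ and $\Omega=H$.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

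Azzalini, A. (1994). Logistic regression for autocorrelated data with application to repeated measures. \emph{Biometrika}, 81:767--775.

Bar-Lev, S. K., Bshouty, D., Enis, P., Letac, G., Lu, I.-L., and Richards, D. (1994). The diagonal multivariate natural exponential families and their classification. \emph{Journal of Theoretical Probability}, 7:883--929.

Battey, H. S. and Reid, N. (2024). On the role of parametrization in models with a misspecified nuisance component. arXiv:2402.05708.

Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \emph{Journal of Econometrics}, 34:305--334.

Fitzmaurice, G. M. and Laird, N. M. (1993). A likelihood-based method for analysing longitudinal binary responses. \emph{Biometrika}, 80:141--151.

Gory, J. J., Craigmile, P. F., and MacEachern, S. N. (2016). Marginally interpretable generalized linear mixed models. arXiv:1610.01526.

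Gourieroux, C., Monfort, A., and Trognon, A. (1984). Pseudo maximum likelihood methods: theory. \emph{Econometrica}, 52:681--700.

Hausman, J., Hall, B. H., and Griliches, Z. (1984). Econometric models for count data with an application to the patents--R\&D relationship. \emph{Econometrica}, 52:909--938.

Heagerty, P. J. (1999). Marginally specified logistic-normal models for longitudinal binary data. \emph{Biometrics}, 55:688--698.

Heagerty, P. J. and Kurland, B. F. (2001). Misspecified maximum likelihood estimates and generalised linear mixed models. \emph{Biometrika}, 88:973--985.

Heagerty, P. J. and Zeger, S. L. (2000). Marginalized multilevel models and likelihood inference. \emph{Statistical Science}, 15:1--26.

Holland, P. W. (1990). The Dutch identity: a new tool for the study of item response models. \emph{Psychometrika}, 55:5--18.

Lee, Y. and Nelder, J. A. (2004). Conditional and marginal models: another view. \emph{Statistical Science}, 19:219--238.

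Liang, K.-Y. and Zeger, S. L. (1986). Longitudinal data analysis using generalized linear models. \emph{Biometrika}, 73:13--22.

McCullagh, P. (1994). Exponential mixtures and quadratic exponential families. \emph{Biometrika}, 81:721--729.

McCullagh, P. and Nelder, J. A. (1989). \emph{Generalized Linear Models}, 2nd edition. Chapman and Hall.

McCulloch, C. E. and Neuhaus, J. M. (2011). Misspecifying the shape of a random effects distribution: why getting it wrong may not matter. \emph{Statistical Science}, 26:388--402.

Ogden, H. (2014). Robustness properties of marginal composite likelihood estimators. arXiv:1401.1383.

van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

Wang, Z. and Louis, T. A. (2003). Matching conditional and marginal shapes in binary random intercept models using a bridge distribution function. \emph{Biometrika}, 90:765--775.

White, H. (1982). Maximum likelihood estimation of misspecified models. \emph{Econometrica}, 50:1--25.

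Zhao, L. P., Prentice, R. L., and Self, S. G. (1992). Multivariate mean parameter estimation by using a partly exponential model. \emph{Journal of the Royal Statistical Society, Series B}, 54:805--811.

\endgroup
\end{document}
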